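\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Gaussian bounds on the high frequencies of the 1d NLS solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct modified energies with Gaussian weights for the defocusing NLS on the circle. They show that the kinetic energy of every $H^1$ solution has a sub-Gaussian tail at the frequency scale $\sqrt t$. The bound $t^{(s-1)/2}$ on the $H^s$ norm follows for all real $s>1$ at once, with a constant of size $(Cs)^{s/2}$ for large times, and the radius of analyticity is at least $c\sqrt{\log t/t}$. Examples with small data show that the Gaussian profile, its range of validity and the factor $s^{s/2}$ are optimal.
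\end{abstract}

\maketitle

\section{Introduction}

Since Bourgain's paper \cite{B96}, high Sobolev norms have been the usual way to measure how fast a dispersive equation on a compact domain moves energy to high frequencies. See \cite{BPTV,CKO,PTV,So,St} for upper bounds, and \cite{Ch,CKSTT2,GK} for solutions whose norms do grow. A bound on one Sobolev norm controls one moment of the distribution of the energy among the frequencies. In this paper we bound the distribution itself.

We study the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\partial_x^2u-|u|^{2p}u=0,\quad (t,x)\in\R\times\T,\\
u(0)=u_0\in H^1(\T),
\end{cases}
\end{equation}
where $p\ge2$ is an integer. We leave aside the line, where solutions scatter \cite{D,N}, and the integrable case $p=1$. Berti, Planchon, Tzvetkov and Visciglia \cite{BPTV} proved that for every integer $k\ge1$ and every $\ep>0$,
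\begin{equation}\label{old}
\|u(t)\|_{H^k}\le C\|u_0\|_{H^k}+C|t|^{\frac{k-1}2+\ep},\qquad C=C(k,p,\ep,\|u_0\|_{H^1}),
\end{equation}
with $\ep=0$ allowed when $k$ is not a multiple of $3$. The case $p=2$ goes back to Bourgain \cite{B04}, and for $p\ge3$ the previous exponent was $k-1+\ep$ \cite{CKO}. The bound \eqref{old} places the energy essentially at frequencies $|n|\lesssim\sqrt{|t|}$. Since the dependence of $C$ on $k$ is not controlled, it gives no rate of decay beyond that scale other than ``faster than any power'', and nothing on analytic norms.

To state our main result, let $N\ge1$ and $A>0$, and let $\psi:[0,\infty)\to[0,\infty)$ be concave and nondecreasing with $\psi(0)=0$. We set
\begin{equation}\label{weight}
m(n)=\exp\min\Big\{\frac{n^2}{N^2},\ \frac{A|n|}{N},\ \psi(|n|)\Big\},\qquad
\|u\|_m^2=\sum_{n\in\Z}\langle n\rangle^2m(n)^2|\wh u(n)|^2 .
\end{equation}
The function $\psi$ describes the regularity of the datum, which may be Sobolev, Gevrey or analytic. The \emph{largest weight} is obtained for $\psi(r)=Ar/N$. It is Gaussian for $|n|\le AN$ and exponential beyond.

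\begin{theorem}\label{main}
Let $p\ge2$, $R_0>0$ and $\kappa=(20p(p+1))^{-1/2}$. There exist $c,C,T_0>0$, depending only on $p$ and $R_0$, with the following property. Let $0<R\le R_0$ and $N\ge1$ satisfy $T:=N^2R^{-2p}\ge T_0$, and let $m$ be any weight \eqref{weight} with $A=\kappa\sqrt{\log T}$. If $\|u_0\|_m\le R$, then the solution of \eqref{NLS} satisfies
\[
\|u(t)\|_m\le CR\qquad\text{for all }|t|\le cT.
\]
\end{theorem}

The proof uses a modified energy with one multilinear correction, as in the $I$-method \cite{CKSTT1} and its upside-down version \cite{CKO,So}. All estimates are made at fixed time. As in \cite{BPTV}, the resonant terms carry four derivatives on four different factors, and they are controlled by an $L^4$ estimate. The new point is the choice of the weight. A Gaussian is far from submultiplicative, but it is submultiplicative on resonant interactions. The same observation underlies the Maxwellian tails of the Boltzmann equation \cite{Bob} and the decay of Strichartz extremizers \cite{HS}. On the other interactions the normal form gains a power of $T$, and this gain allows us to keep the Gaussian up to $|n|\sim N\sqrt{\log T}$.

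The first consequence is a version of \eqref{old} that is uniform in the order of the derivative.

\begin{theorem}\label{sobolev}
Let $p\ge2$ and $R_0>0$. There is $C=C(p,R_0)$ such that for every real $s>1$, every $u_0\in H^s$ with $\|u_0\|_{H^1}\le R\le R_0$, and every $\tau\ge0$,
\begin{equation}\label{new}
\sup_{|t|\le\tau}\|u(t)\|_{H^s}\le C^s\Big(s+\frac{s^2}{\log(2+\tau)}\Big)^{\frac{s-1}2}
\Big(\|u_0\|_{H^s}+R\,(1+R^{2p}\tau)^{\frac{s-1}2}\Big).
\end{equation}
In particular $\limsup_{|t|\to\infty}|t|^{-\frac{s-1}2}\|u(t)\|_{H^s}\le C^sR\,(sR^{2p})^{\frac{s-1}2}$.
\end{theorem}

For fixed $s$ this contains \eqref{old} with $\ep=0$. The growth $s^{s/2}$ is that of the moments of a Gaussian, and the next theorem gives the corresponding tails. We denote by $\Pi_M$ the projection on the frequencies $|n|\ge M$.

\begin{theorem}\label{tails}
Let $p\ge2$ and $R_0>0$. There are $c,C>0$, depending only on $p$ and $R_0$, such that the following holds whenever $\|u_0\|_{H^1}\le R\le R_0$.
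\begin{enumerate}[\rm(i)]
\item For every $\lambda>0$,
\[
\limsup_{|t|\to\infty}\|\Pi_{\lambda R^p\sqrt{|t|}}\,u(t)\|_{H^1}\le CRe^{-c\lambda^2}.
\]
\item If $u_0$ is a trigonometric polynomial of degree at most $K$, with $K\ge1$, then for all $\lambda,\tau\ge0$ and $M=\lambda(K^2+R^{2p}\tau)^{1/2}$,
\[
\sup_{|t|\le\tau}\|\Pi_Mu(t)\|_{H^1}\le CR\exp\big(-c\min\{\lambda^2,\lambda\sqrt{\log(2+\tau)}\}\big).
\]
\item If $u_0$ is real analytic, then for all sufficiently large $|t|$,
\[
\|e^{\sigma(t)|D|}u(t)\|_{H^1}\le CR|t|,\qquad \sigma(t)=\frac c{R^p}\sqrt{\frac{\log|t|}{|t|}}.
\]
In particular, the radius of analyticity of $u(t)$ is at least $\sigma(t)$.
\end{enumerate}
\end{theorem}

Algebraic lower bounds on the radius of analyticity have been studied on the line, where the rates $|t|^{-1}$ \cite{AKS,Te} and $|t|^{-1/2-\ep}$ \cite{BC} were obtained. We know of no earlier result of this strength on the circle. Note that $\sigma(t)$ is larger than $|t|^{-1/2}$, the inverse of the frequency scale given by \eqref{old}.

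Our last result shows that the shape of the weight cannot be improved.

\begin{theorem}\label{sharp}
Let $p\ge2$.
\begin{enumerate}[\rm(i)]
\item Theorem \ref{main} is false with $\kappa=3$. More precisely, let $0<R\le R_0$ and $N\ge1$, with $T=N^2R^{-2p}$ large enough depending on $p$ and $R_0$. Let $m$ be the largest weight with $A=3\sqrt{\log T}$. Then there is a trigonometric polynomial $u_0$ with $\|u_0\|_m\le R$ and $\sup_{0\le t\le1}\|u(t)\|_m\ge RT$.
\item There are $K,c,C>0$, depending only on $p$, with the following property. Let $a_\ep(n)$ be the supremum of $|\wh u(t,n)|$ over $|t|\le\ep^{-2p}$ and over all trigonometric polynomials $u_0$ of degree at most $K$ with $\sum_k|\wh u_0(k)|\le4\ep$. Then for small $\ep>0$,
\[
c\,\ep\, e^{-Cn^2}\le a_\ep(n)\le C\ep\, e^{-cn^2}\qquad\text{for }|n|\le c\sqrt{\log(1/\ep)}.
\]
\item Let $\delta>0$, and let $A_\ep/\sqrt{\log(1/\ep)}\to\infty$ as $\ep\to0$. Then for every small $\ep$ there is $n$ such that $a_\ep(n)>\exp(-\delta\min\{n^2,A_\ep|n|\})$.
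\end{enumerate}
\end{theorem}

Taking $n=\lceil\sqrt s\,\rceil$ in (ii), we get solutions with $\|u(t)\|_{H^s}\ge\ep(cs)^{s/2}$ for $1<s\le c\log(1/\ep)$, while the last factor in \eqref{new} is at most $C^s\ep$. Hence in the range $s\lesssim\log\tau$ the constant in \eqref{new} is optimal up to a factor $C^s$. The proof of (ii) follows the creation of modes in the resonant system, as Carles and Faou did on $\T^2$ \cite{CF}; see \cite{GT} for the resonant quintic system on the circle. We avoid cancellations by complexifying both the time and the data.

Two questions remain open here. We do not lower the exponent $(s-1)/2$ for fixed $s$, nor decide whether a single solution attains it. For the cubic equation on $\T^2$, a solution attaining the corresponding exponent $s-1$ is announced in \cite{Ch}, together with an upper bound without $\ep$. Also, parts (ii) and (iii) of Theorem \ref{sharp} concern small data on the time scale $R^{-2p}$. We do not prove that the Gaussian tail is attained when $R$ is fixed and $t\to\infty$.

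\medskip
{\bf Notations.} We write $\T=\R/2\pi\Z$, $u=\sum\wh u(n)e^{inx}$, $D=-i\partial_x$, $\langle n\rangle=(1+n^2)^{1/2}$ and $\|u\|_{H^s}=\|\langle n\rangle^s\wh u\|_{\ell^2}$. We set $q=2p+2$ and $\cN(u)=|u|^{2p}u$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $p$ and $R_0$.

\section{Preliminary facts}

\subsection{The Cauchy theory}
We use the following standard facts (see \cite{B93} and \cite[Section 2]{BPTV}). The problem \eqref{NLS} has a unique solution in $\mathcal C(\R;H^1)$. At each time the solution depends continuously on $u_0\in H^1$, and it stays in $H^s$ if $u_0\in H^s$, $s\ge1$. By conservation of mass and energy, there is $C_0=C_0(p,R_0)\ge1$ such that
\begin{equation}\label{energy}
\|u_0\|_{H^1}\le R\le R_0\quad\Longrightarrow\quad\sup_t\|u(t)\|_{H^1}\le C_0R.
\end{equation}

\subsection{The weights}
Write $m(n)=e^{\phi(|n|)}=e^{g(n^2)}$, where $\phi(r)$ is the minimum in \eqref{weight} with $|n|$ replaced by $r\ge0$. Define
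\[
\widetilde m(n)=\exp\min\{2A|n|/N,\ \phi(|n|)+A^2\},\qquad B=1+e^{qA^2}N^{-1/5}.
\]

\begin{lemma}\label{weights}
The function $g$ is nondecreasing and subadditive, $g(0)=0$, and $g'\le N^{-2}$ almost everywhere. Moreover
\begin{gather}
m(a+b)\le m(a)\,\widetilde m(b)\quad\text{for }a,b\ge0,\qquad \phi(r)\ge\min\{Ar/N,\psi(r)\}-A^2/4,\label{subm}\\
\|\widetilde m\,\wh v\|_{\ell^1}\le CB\|v\|_m,\qquad \|\cN(v)\|_m\le CB^{2p}\|v\|_m^{2p+1}.\label{wiener}
\end{gather}
\end{lemma}

\begin{proof}
The function $\chi(r)=\min\{Ar/N,\psi(r)\}$ is concave and nondecreasing, and $0\le\chi(r)\le Ar/N$. Hence it is subadditive and $A/N$-Lipschitz. The function $g(\xi)=\min\{\xi/N^2,\chi(\sqrt\xi)\}$ is also concave and nondecreasing, with $0\le g(\xi)\le\xi/N^2$. This gives the first sentence.

Since $Ar/N\le r^2/N^2+A^2/4$, we have $\chi-A^2/4\le\phi\le\chi$. Therefore $\phi(a+b)\le\phi(a)+\phi(b)+A^2/2$. Also $\phi=\chi$ on $[AN,\infty)$, and $r^2/N^2$ is $2A/N$-Lipschitz on $[0,AN]$. Thus $\phi$ is $2A/N$-Lipschitz, and \eqref{subm} follows.

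We have $\widetilde m(n)\le e^2$ for $|n|\le N/A$, and $\widetilde m\le e^{A^2}m$ everywhere. By Cauchy--Schwarz,
\[
\|\widetilde m\,\wh v\|_{\ell^1}\le C\big(1+e^{A^2}(A/N)^{1/2}\big)\|v\|_m\le CB\|v\|_m.
\]
Finally, suppose that $|n|\le|n_1|+\dots+|n_{2p+1}|$ and that $|n_1|$ is the largest term. Then \eqref{subm} gives $\langle n\rangle m(n)\le q\langle n_1\rangle m(n_1)\prod_{j\ge2}\widetilde m(n_j)$. Young's inequality concludes the proof.
\end{proof}

\subsection{A quadrilinear estimate}
The next lemma is a fixed-time form of the $L^4$ estimates of Zygmund \cite{Zy} and Bourgain \cite{B93}. We need an exponent strictly smaller than $1$.

\begin{lemma}\label{L4}
Let $\epsilon_1,\dots,\epsilon_4\in\{\pm1\}$ and $\ell,\mu\in\Z$, and put $\omega=\sum_{j}\epsilon_jn_j^2-\mu$. For nonnegative sequences $a_1,\dots,a_4$ we have, with an absolute constant $C$,
\[
\sum_{\epsilon_1n_1+\dots+\epsilon_4n_4=\ell}\langle\omega\rangle^{-9/10}\prod_{j=1}^4a_j(n_j)\le C\prod_{j=1}^4\|a_j\|_{\ell^2}.
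\]
\end{lemma}

\begin{proof}
If $P(n)=\pm2(n-\alpha)(n-\alpha')$ with $\alpha,\alpha'\in\mathbb C$, then $\sum_n\langle P(n)\rangle^{-3/5}\le C$. To see this, discard the at most four integers at distance less than $1$ from a root, and apply Cauchy--Schwarz to the rest.

After relabeling we may assume $\epsilon_1=\epsilon_2$. If $\epsilon_3\neq\epsilon_4$, the terms with $n_3=n_4$ contribute at most $\prod\|a_j\|_{\ell^2}$, and we remove them. By Cauchy--Schwarz, the remaining sum is at most
\[
\Big(\sum\langle\omega\rangle^{-3/5}a_3(n_3)^2a_4(n_4)^2\Big)^{1/2}
\Big(\sum\langle\omega\rangle^{-6/5}a_1(n_1)^2a_2(n_2)^2\Big)^{1/2}.
\]
For fixed $(n_3,n_4)$, $\omega$ is a polynomial in $n_1$ of the form $P$. For fixed $(n_1,n_2)$, $\omega$ is either a polynomial in $n_3$ of the form $P$, or an affine function of $n_3$ whose slope has modulus $2|n_3-n_4|\ge2$. Hence the sum over $n_1$ in the first factor and the sum over $n_3$ in the second are bounded.
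\end{proof}

\section{Construction of the energies $\cE_m$}

In this section $N\ge1$ and $A>0$ are arbitrary, and the constants depend only on $p$. We assume that $m$ is bounded and that all functions are smooth. All series then converge absolutely and can be differentiated term by term.

\begin{definition}
Let $\epsilon_j=(-1)^{j+1}$, and let $\Gamma$ be the set of $(n_1,\dots,n_q)\in\Z^q$ with $\sum\epsilon_jn_j=0$. We denote by $n_1^*\ge\dots\ge n_q^*$ the numbers $|n_j|$ in decreasing order. For a function $S$ on $\Gamma$, we set
\[
\Lambda(S;v_1,\dots,v_q)=\sum_\Gamma S\;\wh v_1(n_1)\overline{\wh v_2(n_2)}\cdots\wh v_{q-1}(n_{q-1})\overline{\wh v_q(n_q)}
\]
and $\Lambda(S;u)=\Lambda(S;u,\dots,u)$.
\end{definition}

\begin{definition}
Let $G(\xi)=\xi(e^{2g(\xi)}-1)$. On $\Gamma$ we define
\[
\Omega=\sum_j\epsilon_jn_j^2,\qquad\Psi=\sum_j\epsilon_jG(n_j^2),\qquad
\Sigma=\frac\Psi\Omega\,\mathbf 1_{\Omega\ne0}.
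\]
The modified energy is $\cE_m=\mathcal Y_m+\cF_m$, where
\[
\mathcal Y_m(u)=\sum_nG(n^2)|\wh u(n)|^2,\qquad\cF_m(u)=\frac1{p+1}\Lambda(\Sigma;u).
\]
\end{definition}

The correction $\cF_m$ is real, because $\Sigma$ is invariant under the exchange of the odd and even variables. Since $m(0)=1$,
\begin{equation}\label{equiv}
\mathcal Y_m(u)\le\|u\|_m^2\le\|u\|_{H^1}^2+2\mathcal Y_m(u).
\end{equation}

\begin{proposition}\label{structure}
For every smooth solution of \eqref{NLS},
\begin{align}
|\cF_m(u)|&\le CN^{-2}B^{2p}\|u\|_m^{2p+2},\label{F}\\
\Big|\frac d{dt}\cE_m(u)\Big|&\le CN^{-2}\big(\|u\|_m^{2p+2}+B^{4p}\|u\|_m^{4p+2}\big).\label{dE}
\end{align}
\end{proposition}

It is essential that the first term in \eqref{dE} carries no factor $B$.

\subsection{Proof of Proposition \ref{structure}}
We first estimate the symbols.

\begin{lemma}\label{geometry}
On $\Gamma$ we have $(n_3^*)^2\le C(|\Omega|+n_3^*n_4^*)$.
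\end{lemma}

\begin{proof}
We may assume $n_4^*\le n_3^*/(2q)$. Let $x,y,z$ be the values of $\epsilon_jn_j$ at three indices that realize $n_1^*,n_2^*,n_3^*$, and put $r=x+y+z$. Then $|r|\le qn_4^*\le n_3^*/2$ and
\[
\Omega=\pm x^2\pm y^2\pm z^2+O((n_4^*)^2).
\]
If the three signs agree, the claim is clear. Otherwise, after relabeling, the quadratic form is plus or minus
\[
x^2+y^2-z^2=r^2-2(x-r)(y-r).
\]
We conclude because $|x-r|,|y-r|\ge n_3^*/2$ and $r^2\le q^2(n_4^*)^2$.
\end{proof}

\begin{lemma}\label{symbol}
On $\Gamma$ we have
\begin{gather}
|\Psi|\le CN^{-2}\,n_1^*n_2^*\,m(n_1^*)^2\,(|\Omega|+n_3^*n_4^*),\label{Psi}\\
m(n_1^*)\le m(n_2^*)\prod_{j\ge3}\widetilde m(n_j^*)\le e^{qA^2}\prod_{j\ge2}m(n_j^*),\label{nonres}\\
m(n_1^*)\le e\prod_{j\ge2}m(n_j^*)\qquad\text{if }|\Omega|\le N^2.\label{res}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{weights}, almost everywhere,
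\[
0\le G'=e^{2g}-1+2\xi g'e^{2g}\le4N^{-2}\xi e^{2g}.
\]
Hence $G(0)=0$, and $G$ is Lipschitz on $[0,(n_1^*)^2]$ with constant $\Theta=4N^{-2}(n_1^*)^2m(n_1^*)^2$. Whether the two largest frequencies have equal or opposite signs $\epsilon_j$, their contribution to $\Psi$ is, in modulus, at most $\Theta$ times their contribution to $\Omega$. Therefore
\[
|\Psi|\le\Theta\Big(|\Omega|+2\sum_{j\ge3}(n_j^*)^2\Big).
\]
On $\Gamma$ we have $n_1^*\le\sum_{j\ge2}n_j^*\le qn_2^*$. Together with Lemma \ref{geometry} this gives \eqref{Psi}, and together with \eqref{subm} it gives \eqref{nonres}.

Finally, $(n_1^*)^2\le|\Omega|+\sum_{j\ge2}(n_j^*)^2$. Since $g$ is nondecreasing and subadditive, and $g(N^2)\le1$, we obtain \eqref{res}.
\end{proof}

\begin{lemma}\label{multi}
We have
\begin{align}
|\Lambda(\Psi\mathbf 1_{\Omega=0};v_1,\dots,v_q)|&\le CN^{-2}\prod_j\|v_j\|_m,\label{multi1}\\
|\Lambda(\Sigma;v_1,\dots,v_q)|&\le CN^{-2}B^{2p}\prod_j\|v_j\|_m.\label{multi2}
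\end{align}
\end{lemma}

\begin{proof}
Consider the two symbols
\[
S_1=n_1^*n_2^*\,m(n_1^*)m(n_2^*)\prod_{j\ge3}\widetilde m(n_j^*),\qquad
S_2=\langle\Omega\rangle^{-9/10}n_1^*n_2^*n_3^*n_4^*\prod_{j=1}^qm(n_j).
\]
We split $\Gamma$ according to the order of the numbers $|n_j|$. Cauchy--Schwarz in the two largest frequencies and \eqref{wiener} give
\[
\sum_\Gamma S_1\prod_j|\wh v_j(n_j)|\le CB^{2p}\prod_j\|v_j\|_m.
\]
For $S_2$, we fix the $q-4$ smallest frequencies and apply Lemma \ref{L4} to the other four. We then sum using $\|m\wh v\|_{\ell^1}\le C\|v\|_m$. This gives
\[
\sum_\Gamma S_2\prod_j|\wh v_j(n_j)|\le C\prod_j\|v_j\|_m.
\]

If $\Omega=0$, then \eqref{Psi} and \eqref{res} yield $|\Psi|\le CN^{-2}S_2$, which proves \eqref{multi1}. If $\Omega\ne0$, then \eqref{Psi} and \eqref{nonres} yield
\[
|\Sigma|\le CN^{-2}S_1+CN^{-2}|\Omega|^{-1}n_1^*n_2^*n_3^*n_4^*\,m(n_1^*)^2.
\]
When $1\le|\Omega|\le N^2$, the last term is at most $CN^{-2}S_2$ by \eqref{res}. When $|\Omega|>N^2$, we have $|\Omega|^{-1}\le CN^{-1/5}\langle\Omega\rangle^{-9/10}$, so by \eqref{nonres} the last term is at most $CN^{-2}e^{qA^2}N^{-1/5}S_2$. In both cases $|\Sigma|\le CN^{-2}(S_1+BS_2)$, and \eqref{multi2} follows.
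\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
The bound \eqref{F} is a case of \eqref{multi2}. From the equation $\partial_t\wh u=-in^2\wh u-i\wh{\cN(u)}$ and by symmetrization we get
\begin{align*}
\frac d{dt}\mathcal Y_m(u)&=\frac i{p+1}\Lambda(\Psi;u),\\
\frac d{dt}\Lambda(\Sigma;u)&=-i\Lambda(\Omega\Sigma;u)-i\sum_{j=1}^q\epsilon_j\Lambda(\Sigma;u,\dots,\cN(u),\dots,u),
\end{align*}
where $\cN(u)$ is in the $j$-th slot. Consequently
\[
\frac d{dt}\cE_m(u)=\frac i{p+1}\Big(\Lambda(\Psi\mathbf 1_{\Omega=0};u)-\sum_{j=1}^q\epsilon_j\Lambda(\Sigma;u,\dots,\cN(u),\dots,u)\Big).
\]
Lemma \ref{multi} and \eqref{wiener} now give \eqref{dE}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Replacing $\psi$ by $\min\{\psi,j\}$ and $u_0$ by a partial Fourier sum preserves the hypotheses. By continuity of the flow and monotone convergence, we may therefore assume that $m$ is bounded and that $u$ is smooth.

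Our choice of $\kappa$ gives $e^{qA^2}=T^{1/(10p)}=N^{1/(5p)}R^{-1/5}$. Hence
\begin{equation}\label{B}
B^{2p}\le CT^{1/5},\qquad B\le1+R^{-1/5},\qquad B^{4p}R^{2p}\le C.
\end{equation}
Let $J$ be the largest interval containing $0$ and contained in $[-cT,cT]$ on which $\|u(t)\|_m^2\le(C_0^2+5)R^2$, where $C_0$ is the constant in \eqref{energy}. Recall that $N^{-2}R^{2p}=T^{-1}$. Proposition \ref{structure} and \eqref{B} give, on $J$,
\[
|\cF_m(u)|\le CT^{-4/5}R^2,\qquad\Big|\frac d{dt}\cE_m(u)\Big|\le CT^{-1}R^2,
\]
with $C$ independent of $c$ and $T_0$. Since $\mathcal Y_m(u_0)\le R^2$, we deduce that for $t\in J$,
\[
\mathcal Y_m(u(t))\le R^2\big(1+CT_0^{-4/5}+Cc\big)\le2R^2,
\]
provided that $T_0$ is large and $c$ is small. By \eqref{equiv} and \eqref{energy}, $\|u(t)\|_m^2\le(C_0^2+4)R^2$ on $J$. By continuity, $J=[-cT,cT]$. \qed

\section{Proof of Theorems \ref{sobolev} and \ref{tails}}

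We apply Theorem \ref{main} with $4R$ and $4R_0$ in place of $R$ and $R_0$. Given $\tau\ge0$ and a real number $K\ge1$, we take
\[
N=C_1(K^2+R^{2p}\tau)^{1/2},\qquad T=N^2(4R)^{-2p},\qquad A=\kappa\sqrt{\log T}.
\]
We have $T\ge C_1^24^{-2p}(R_0^{-2p}+\tau)$. So we can fix $C_1=C_1(p,R_0)\ge1$ such that $T\ge\max\{T_0,\tau/c,2+\tau\}$. Then $A\ge\kappa\sqrt{\log(2+\tau)}$, and for every $\psi$,
\begin{equation}\label{use}
\|u_0\|_m\le4R\quad\Longrightarrow\quad\sup_{|t|\le\tau}\|u(t)\|_m\le CR.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Choose
\[
\psi(r)=(s-1)\log(1+r/N),\qquad K=\max\big\{1,\,2(\|u_0\|_{H^s}/R)^{1/(s-1)}\big\}.
\]
Then $m(n)\le e$ for $|n|\le N$, and $m(n)\le(2|n|/N)^{s-1}$ for $|n|>N$. Since $N\ge K$,
\[
\|u_0\|_m\le eR+(2/N)^{s-1}\|u_0\|_{H^s}\le4R.
\]
Let $L=N\max\{\sqrt s,s/A\}$. Using $\log y\le\min\{y,y^2\}$, we see that $(s-1)\log(|n|/L)$ is at most each of the three quantities in the minimum \eqref{weight}. Hence $\langle n\rangle^{s-1}\le(2L)^{s-1}m(n)$, and \eqref{use} gives $\|u(t)\|_{H^s}\le CR(2L)^{s-1}$ for $|t|\le\tau$. This implies \eqref{new}, because
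\[
\frac{L^2}{N^2}\le C\Big(s+\frac{s^2}{\log(2+\tau)}\Big),\qquad
RN^{s-1}\le C^s\Big(\|u_0\|_{H^s}+R(1+R^{2p}\tau)^{\frac{s-1}2}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
For (ii) we use the largest weight. Since $K\le N$, we have $\|u_0\|_m\le eR$. For $|n|\ge M=\lambda N/C_1$ we have $\log m(n)\ge\min\{\lambda^2/C_1^2,A\lambda/C_1\}$. Now apply \eqref{use}.

For (i) and (iii) we take $K=1$ and $\tau=|t|\to\infty$. Then $T$ is comparable to $\tau$, $N\sim C_1R^p\sqrt\tau$, $A\to\infty$, $A/N\to0$, and $m\to1$ pointwise.

In (i), let $\psi(r)=\min\{r,\lambda^2/(2C_1^2)\}$. The weights are uniformly bounded, so $\|u_0\|_m\to\|u_0\|_{H^1}$ by dominated convergence, and \eqref{use} applies for large $\tau$. Moreover, for large $\tau$ we have $\log m(n)=\lambda^2/(2C_1^2)$ whenever $|n|\ge\lambda R^p\sqrt\tau$. This proves (i).

In (iii), we use the largest weight. There is $\sigma_0>0$ with $e^{\sigma_0|D|}u_0\in H^1$, and $m(n)\le e^{\sigma_0|n|}$ for large $\tau$. So \eqref{use} applies again, by dominated convergence. By \eqref{subm}, $e^{A|n|/N}\le T^{\kappa^2/4}m(n)$. Since $A/N\ge\sigma(t)$ and $T^{\kappa^2/4}\le|t|$ for large $|t|$, this proves (iii).
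\end{proof}

\section{Proof of Theorem \ref{sharp}}

\subsection{Proof of (i)}
Let $n_0=\lceil N\sqrt{2\log T}\,\rceil$. For large $T$ we have $2n_0\le AN$. We take
\[
u_0=\frac R2(1+\eta e^{in_0x}),\qquad\eta=n_0^{-1}e^{-n_0^2/N^2},
\]
so that $\|u_0\|_m\le R$. On functions with spectrum in $n_0\Z$, consider the norm $\sum_j\eta^{-|j|}|\wh v(jn_0)|$. It is an algebra norm, it is invariant under conjugation and under the free flow, and its value at $u_0$ is $R$.

Let $t=n_0^{-2}$, so that $R^{2p}t\le T^{-1}$. By Picard iteration in this norm,
\[
u(t)=e^{it\partial_x^2}u_0-i\int_0^te^{i(t-t')\partial_x^2}\cN(e^{it'\partial_x^2}u_0)\,dt'+O(t^2R^{4p+1}).
\]
The coefficient of the integral at the frequency $2n_0$ has modulus
\[
\Big(\frac R2\Big)^{2p+1}\sum_{k\ge0}\binom{p+1}{k+2}\binom pk\eta^{2k+2}\,\Big|\int_0^te^{2in_0^2t'}dt'\Big|\ge cR^{2p+1}\eta^2t.
\]
The remainder contributes $O(\eta^2t^2R^{4p+1})$ to this coefficient, which is negligible for large $T$. Since $m(2n_0)=e^{4n_0^2/N^2}$ and $N\le CT^{1/2}$, we obtain
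\[
\|u(t)\|_m\ge cR^{2p+1}n_0^{-3}e^{2n_0^2/N^2}\ge cR\,(T\log T)^{-3/2}\,T^4\ge RT
\]
for large $T$. \qed

\subsection{Proof of (ii)}
The upper bound is Theorem \ref{tails}(ii) with $R=8K\ep$ and $\tau=\ep^{-2p}$. For the lower bound, we define for $z,y\in\ell^1(\Z)$
\[
\cR(z,y)_n=\sum z_{k_1}\cdots z_{k_{p+1}}\,y_{l_1}\cdots y_{l_p},
\]
where the sum runs over the indices with $\sum k_i-\sum l_j=n$ and $\sum k_i^2-\sum l_j^2=n^2$. We have $\|\cR(z,y)\|_{\ell^1}\le\|z\|_{\ell^1}^{p+1}\|y\|_{\ell^1}^p$. Consider the system
\begin{equation}\label{system}
z'=-i\cR(z,y),\qquad y'=i\cR(y,z),
\end{equation}
in a complex time $\theta$, and let $\theta_0=\frac14\,8^{-2p-1}$. For data of $\ell^1$ norm at most $4$, Picard iteration gives a solution for $|\theta|\le2\theta_0$. It is holomorphic in $\theta$ and in the data, and both $z$ and $y$ stay within distance $1/2$ of their initial values in $\ell^1$. If $y(0)=\overline{z(0)}$, then $y=\bar z$ for real $\theta$, and \eqref{system} is the resonant system of \eqref{NLS}.

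\begin{lemma}\label{average}
Let $z(0)$ be finitely supported with $\|z(0)\|_{\ell^1}\le4$. Let $y(0)=\overline{z(0)}$ and $\wh u_0=\ep z(0)$. Put $v_n(\theta)=\ep^{-1}e^{in^2t}\wh u(t,n)$, where $\theta=\ep^{2p}t$. Then for real $|\theta|\le2\theta_0$,
\[
\|v(\theta)-z(0)\|_{\ell^1}\le\tfrac12,\qquad\|v(\theta)-z(\theta)\|_{\ell^1}\le C\ep^{2p}.
\]
\end{lemma}

\begin{proof}
We have $\|v'\|_{\ell^1}\le\|v\|_{\ell^1}^{2p+1}$, which gives the first bound and $\|v'\|_{\ell^1}\le C$. The expression $v'+i\cR(v,\bar v)$ is a sum of monomials in $v,\bar v$, each multiplied by $e^{-i\Omega\theta/\ep^{2p}}$ with $\Omega$ a nonzero integer. After an integration by parts, its integral over $[0,\theta]$ is $O(\ep^{2p})$ in $\ell^1$. Gronwall's lemma gives the second bound.
\end{proof}

Fix $K=\lceil192\cdot2^p/\theta_0\rceil$. Let $y^*$ be the indicator function of $\{0,1\}$. Let $w$ be a sequence with $\|w\|_{\ell^1}=1$ that is positive on $\{|n|\le K\}\setminus\{0,1\}$ and zero elsewhere.

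\begin{lemma}\label{positive}
The solution of \eqref{system} with $z(0)=y^*+w$ and $y(0)=y^*$ satisfies $z_n(i\theta_0)\ge e^{-Cn^2}$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
For $0\le r\le\theta_0$, the sequences $Z(r)=z(ir)$ and $Y(r)=y(ir)$ are real and solve
\[
Z'=\cR(Z,Y),\qquad Y'=-\cR(Y,Z).
\]
Put $Q(n)=n(n-1)$. It is nonnegative on $\Z$ and vanishes only at $0$ and $1$. In the sum defining $\cR$ we have $Q(n)=\sum Q(k_i)-\sum Q(l_j)$. Hence, if $Y$ is supported in $\{0,1\}$, then so is $\cR(Y,Z)$. It follows that $Y(r)$ is supported in $\{0,1\}$, and there it is at least $1/2$. As $Y\ge0$, the first equation shows that all the $Z_n$ are nonnegative and nondecreasing. In particular $Z_0,Z_1\ge1$.

Let $|n|>K$. Write $n=3x+2b$ with $x\in\Z$ and $b\in\{0,1,2\}$, and write $b=b_1+b_2$ with $b_1,b_2\in\{0,1\}$. Set
\[
k_1=-x,\qquad k_2=2x+b+b_1,\qquad k_3=2x+b+b_2.
\]
A direct computation gives
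\[
k_1+k_2+k_3=n+b_1+b_2,\qquad k_1^2+k_2^2+k_3^2=n^2+b_1^2+b_2^2.
\]
Thus $Q(n)=\sum Q(k_i)$. Also $|n|/4\le|k_i|\le3|n|/4$. We keep one term of $\cR(Z,Y)_n$, with all the other indices equal to $0$, and obtain
\[
Z_n'\ge2^{-p}Z_{k_1}Z_{k_2}Z_{k_3}.
\]

For $n\neq0$ let $r_n=\theta_0(1-1/|n|)$. Choose $\beta>0$ so large that
\begin{equation}\label{induction}
Z_n(r_n)\ge|n|e^{-\beta Q(n)}
\end{equation}
for $0<|n|\le K$. We prove \eqref{induction} for $|n|>K$ by induction on $|n|$. Since $r_n-r_{k_i}\ge\theta_0/(3|n|)$,
\[
Z_n(r_n)\ge2^{-p}\,\frac{\theta_0}{3|n|}\Big(\frac{|n|}4\Big)^3e^{-\beta Q(n)}\ge|n|e^{-\beta Q(n)},
\]
by the choice of $K$. The lemma follows, because $Q(n)\le2n^2$.
\end{proof}

We now return to real times and to conjugate data. For complex $|\zeta|\le2$, solve \eqref{system} with
\[
z(0)=y^*+\frac{1-i\zeta}2\,w,\qquad y(0)=y^*+\frac{1+i\zeta}2\,w,
\]
and put $f_n(\zeta)=z_n(\zeta\theta_0)/8$. The function $f_n$ is holomorphic and bounded by $1$. By Lemma \ref{positive}, $f_n(i)\ge e^{-Cn^2}/8$. The two-constants theorem \cite[Theorem 4.3.7]{Ra} in the upper half-disc gives
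\[
|f_n(i)|\le\Big(\max_{[-2,2]}|f_n|\Big)^\gamma,
\]
where $\gamma>0$ is the harmonic measure of the diameter at the point $i$. Hence there is a real $\zeta\in[-2,2]$ with $|z_n(\zeta\theta_0)|\ge ce^{-Cn^2}$.

For real $\zeta$ we have $y(0)=\overline{z(0)}$, so Lemma \ref{average} applies. The datum $\wh u_0=\ep z(0)$ belongs to the class in the statement, and at $t=\zeta\theta_0\ep^{-2p}$ we get
\[
|\wh u(t,n)|\ge\ep\big(ce^{-Cn^2}-C\ep^{2p}\big).
\]
This proves the lower bound for $|n|\le c'\sqrt{\log(1/\ep)}$ with $c'$ small. \qed

\subsection{Proof of (iii)}
Suppose that the claim fails along a sequence $\ep\to0$. Below, constants may depend on $\delta$. Put $L=\log(1/\ep)$, $I=\{|t|\le2\theta_0\ep^{-2p}\}$ and $n_0=\lfloor c_1\sqrt L\rfloor$, with $c_1$ small. The proof of (ii) provides a solution with $\sup_I|\wh u(t,n_0)|\ge\ep^2$. By the first bound in Lemma \ref{average}, it satisfies $|\wh u(t,0)|\ge\ep^2$ on $I$. By assumption,
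\begin{equation}\label{false}
\alpha_n:=\sup_{t\in I}|\wh u(t,n)|\le\exp(-\delta\min\{n^2,A_\ep|n|\})\qquad\text{for all }n.
\end{equation}
For $\sigma,\lambda>0$ define
\[
h(\sigma)=\log\sup_ne^{\sigma n}\alpha_n,\qquad H(\lambda)=\liminf_{\ep\to0}L^{-1}h(\lambda\sqrt L),
\]
the lower limit being taken along the sequence. Since $A_\ep/\sqrt L\to\infty$, we have
\begin{equation}\label{H}
c_1\lambda-2\le H(\lambda)\le\lambda^2/(4\delta).
\end{equation}
We claim that
\begin{equation}\label{double}
H(\lambda)>0\quad\Longrightarrow\quad H(2\lambda)\ge(2p+2)H(\lambda)-4p.
\end{equation}
Assume this for the moment, and choose $\lambda$ with $H(\lambda)\ge4p$. Then $H(2^j\lambda)\ge5^jH(\lambda)$ for all $j$, which contradicts \eqref{H}.

To prove \eqref{double}, put $\sigma=\lambda\sqrt L$ and let $\cN_n(t)$ be the Fourier coefficients of $\cN(u(t))$. We first bound them from above. By \eqref{false}, $u$ is bounded in $H^2$ on $I$, uniformly in $\ep$. By the equation, the function $e^{in^2t}\wh u(t,n)$ has a first derivative of modulus $|\cN_n|$, and its second derivative is bounded uniformly in $n$ and $\ep$. Taylor's formula with step $\sqrt{\alpha_n}\le1$ gives $|\cN_n(t)|\le C\sqrt{\alpha_n}$. Hence
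\begin{equation}\label{landau}
e^{\sigma n}|\cN_n(t)|\le Ce^{h(2\sigma)/2}\qquad\text{for all }t\in I,\ n\in\Z.
\end{equation}

Next we bound them from below. For small $\ep$ we have $1\le h(\sigma)\le h(2\sigma)$, where the second inequality uses $\alpha_n\le1$. Choose $t\in I$ and $n$ with $e^{\sigma n}|\wh u(t,n)|\ge e^{h(\sigma)-1}$. Let $d=\lceil2p\sigma/\delta\rceil$ and
\[
U=\sum_{|k|\le d}e^{\sigma k}\,\wh u(t,k)e^{ikx},\qquad V=\sum_{|k|\le d}e^{-\sigma k}\,\overline{\wh u(t,k)}e^{-ikx}.
\]
For small $\ep$ we have $d\le A_\ep$, and \eqref{false} gives
\[
\sum_{|k|>d}e^{\sigma|k|}\alpha_k\le Ce^{-\delta d^2/2},\qquad\sum_ke^{\sigma|k|}\alpha_k\le Cd\,e^{\sigma^2/(4\delta)}.
\]
Therefore $|n|\le d$. Moreover the Fourier coefficients of $U^{p+1}V^p$ differ from the sequence $(e^{\sigma k}\cN_k(t))_k$ by at most $1$ in $\ell^1$.

The Mahler measure $\mathfrak M(P)=\exp\big(\frac1{2\pi}\int_\T\log|P|\big)$ is multiplicative. For trigonometric polynomials of degree at most $d$, it satisfies $4^{-d}\|\wh P\|_{\ell^\infty}\le\mathfrak M(P)\le\|\wh P\|_{\ell^1}$ \cite{Ma}. Using the $n$-th coefficient of $U$, the constant coefficient of $V$, and \eqref{landau}, we find
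\[
4^{-(2p+1)d}\,e^{(p+1)(h(\sigma)-1)}\,\ep^{2p}\le\mathfrak M(U^{p+1}V^p)\le Cd\,e^{h(2\sigma)/2}+1.
\]
Since $d=O(\sqrt L)$, taking logarithms gives $(p+1)h(\sigma)-2pL\le h(2\sigma)/2+o(L)$. This proves \eqref{double}. \qed

\begin{thebibliography}{99}

\bibitem{AKS} J.~Ahn, J.~Kim, I.~Seo, {\it On the radius of spatial analyticity for defocusing nonlinear Schr\"odinger equations}, arXiv:1902.10622.

\bibitem{BC} M.~Baldasso, S.~Correia, {\it Nonlinear smoothing implies improved lower bounds on the radius of spatial analyticity for nonlinear dispersive equations}, arXiv:2507.13083.

\bibitem{BPTV} D.~Berti, F.~Planchon, N.~Tzvetkov, N.~Visciglia, {\it New bounds on the high Sobolev norms of the 1D NLS solutions}, J. Differential Equations 430 (2025), 113202.

\bibitem{Bob} A.~V.~Bobylev, {\it Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems}, J. Stat. Phys. 88 (1997), 1183--1214.

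\bibitem{B93} J.~Bourgain, {\it Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{B96} J.~Bourgain, {\it On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE}, Internat. Math. Res. Notices (1996), 277--304.

\bibitem{B04} J.~Bourgain, {\it Remarks on stability and diffusion in high-dimensional Hamiltonian systems and partial differential equations}, Ergodic Theory Dynam. Systems 24 (2004), 1331--1357.

\bibitem{CF} R.~Carles, E.~Faou, {\it Energy cascades for NLS on the torus}, Discrete Contin. Dyn. Syst. 32 (2012), 2063--2077.

\bibitem{Ch} X.~Chen, {\it A note on the sharp growth of Sobolev norms for the defocusing cubic NLS on the square torus}, arXiv:2612.24938.

\bibitem{CKSTT1} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, {\it Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. 16 (2003), 705--749.

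\bibitem{CKSTT2} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, {\it Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem{CKO} J.~Colliander, S.~Kwon, T.~Oh, {\it A remark on normal forms and the ``upside-down'' $I$-method for periodic NLS: growth of higher Sobolev norms}, J. Anal. Math. 118 (2012), 55--82.

\bibitem{D} B.~Dodson, {\it Global well-posedness and scattering for the defocusing, $L^2$ critical, nonlinear Schr\"odinger equation when $d=1$}, Amer. J. Math. 138 (2016), 531--569.

\bibitem{GT} B.~Gr\'ebert, L.~Thomann, {\it Resonant dynamics for the quintic nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 455--477.

\bibitem{GK} M.~Guardia, V.~Kaloshin, {\it Growth of Sobolev norms in the cubic defocusing nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 17 (2015), 71--149.

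\bibitem{HS} D.~Hundertmark, S.~Shao, {\it Analyticity of extremizers to the Airy--Strichartz inequality}, Bull. Lond. Math. Soc. 44 (2012), 336--352.

\bibitem{Ma} K.~Mahler, {\it An application of Jensen's formula to polynomials}, Mathematika 7 (1960), 98--100.

\bibitem{N} K.~Nakanishi, {\it Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions $1$ and $2$}, J. Funct. Anal. 169 (1999), 201--225.

\bibitem{PTV} F.~Planchon, N.~Tzvetkov, N.~Visciglia, {\it On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE 10 (2017), 1123--1147.

\bibitem{Ra} T.~Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{So} V.~Sohinger, {\it Bounds on the growth of high Sobolev norms of solutions to nonlinear Schr\"odinger equations on $S^1$}, Differential Integral Equations 24 (2011), 653--718.

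\bibitem{St} G.~Staffilani, {\it On the growth of high Sobolev norms of solutions for KdV and Schr\"odinger equations}, Duke Math. J. 86 (1997), 109--142.

\bibitem{Te} A.~Tesfahun, {\it On the radius of spatial analyticity for cubic nonlinear Schr\"odinger equations}, arXiv:1706.04659.

\bibitem{Zy} A.~Zygmund, {\it On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}
\end{document}
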